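\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

\newcommand{\DE}{{\mathbb D}_E}
\newcommand{\DM}{{\mathbb D}_M}
\newcommand{\Oe}{\mathscr{O}^{\exp}}
\newcommand{\Be}{\mathscr{B}^{\exp}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sol}{\operatorname{Sol}^{\exp}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grad}{\operatorname{grad}}
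\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Npc}{\mathrm{N}^*_{pc}}
\newcommand{\jz}{\langle z\rangle}

\title{Laplace hyperfunction solutions of systems with polynomial coefficients via microsupport at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We attach to every system of linear PDEs with polynomial coefficients an algebraically defined characteristic set on the radial compactification, and prove that it bounds the microsupport of the complex of solutions of exponential type. This yields a finiteness theorem for holonomic systems in Laplace hyperfunctions, a criterion for hyperfunction solutions to extend uniquely to infinity, and existence and uniqueness with convex supports for hyperbolic systems.
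\end{abstract}

\tableofcontents

\section{Introduction}

Laplace hyperfunctions of one variable go back to H.~Komatsu \cite{Ko}, who used them to free Heaviside's operational calculus from growth assumptions. N.~Honda and K.~Umeta carried the theory to several variables. They studied the sheaf $\Oe$ of holomorphic functions of exponential type on the radial compactification $\DE$ of $E=\mathbb{C}^n$, and obtained from it the soft sheaf $\Be$ of Laplace hyperfunctions on the compactification $\DM$ of $M=\mathbb{R}^n$ (\cite{HU1}, \cite{HU2}). In \cite{HU3} they constructed the Laplace transformation and its inverse. As an application they showed that $\Ext^0$ and $\Ext^1$ with values in $\Gamma_K(\DM;\Be)$ vanish for a system with constant coefficients, provided that it is defined by a regular sequence and has no characteristic direction in the dual tube of the convex set $K$.

When the coefficients vary, the Laplace transformation no longer reduces a system to a division problem. For Sato's hyperfunctions, general systems are treated through two other results. One is the theorem of M.~Kashiwara and P.~Schapira that the characteristic variety controls the microsupport of the solution complex (\cite{KS}, Theorem 11.3.3). The other is Kashiwara's constructibility theorem for holonomic systems \cite{Ka}. Neither gives information at infinity, and the usual characteristic variety cannot do so. Indeed, $\partial$ and $\partial-2z$ have the same characteristic variety, while the solution $\exp(z^2)$ of the second equation is of exponential type only in two sectors.

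The purpose of this paper is to prove both results at infinity. Let $\M$ be any finitely generated module over the Weyl algebra $\W$. Giving $z$ the degree $a$ and $\partial$ the degree $b$, we get a variety $\Char_{(a,b)}(\M)$. Only finitely many varieties arise in this way, and their directions form a closed set $\Ch(\M)\subset\DE\times E^*_\infty$ (Definition \ref{def:Ch}). Its tangential part defines a closed conic set $\Lambda(\M)$ of covectors on $\DE$. Our main result, Theorem \ref{thm:SS}, is the estimate
$$
\MS\big(\RHom_\W(\M,\Oe)\big)\subset\Lambda(\M).
$$
It comes from a vanishing theorem (Theorem \ref{thm:vanish}) which also uses the directions transversal to the boundary. These two theorems, and the parametrix behind them, have the following consequences.
\begin{enumerate}
\item If $\M$ is holonomic, with arbitrary irregular singularities, then $\RHom_\W(\M,\Be)$ is $\mathbb{R}$-constructible on $\DM$. In particular, every $\Ext^k_\W(\M,\Be(\DM))$ has finite dimension (Theorem \ref{thm:finite}).
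\item If $\M$ is holonomic and $z\zeta$ vanishes on all $\Char_{(a,b)}(\M)$, then each hyperfunction solution on $\mathbb{R}^n$ extends uniquely to a Laplace hyperfunction solution, and the higher extension groups agree as well (Theorem \ref{thm:compare}).
\item If an arbitrary $\M$ is hyperbolic near an unbounded convex set $K$, including its points at infinity, then $\Ext^k_\W(\M,\Gamma_K(\DM;\Be))=0$ for every $k$ (Theorem \ref{thm:hyp}). For constant coefficients, the condition of \cite{HU3} on the characteristic directions is necessary and sufficient for this, and no regular sequence is needed (Corollary \ref{cor:const}).
\end{enumerate}

Let us explain the idea. With respect to a weight $\exp(-\Phi)$, the Dolbeault complex concentrates on $\zeta=2\partial_z\Phi$. Hence the double complex formed by $\bar\partial$ and a resolution of $\M$ is elliptic wherever $(z,2\partial_z\Phi)$ is non-characteristic, and $\Phi$ need not be plurisubharmonic. Since the exponential type in $\Oe$ may be arbitrarily large, it can serve as the large parameter. The difficulty is that near a boundary point at infinity the sizes of $z$ and $\zeta$ occur in every possible ratio. We handle all ratios at once by a single resolution which is strict for all the weights $(a,b)$.

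Several ingredients have a history. Varieties of the type $\Char_{(a,b)}$ are the microcharacteristic varieties of Y.~Laurent, through which he and Z.~Mebkhout describe the slopes of a holonomic module and its solutions of Gevrey type (\cite{La1}, \cite{La2}, \cite{LM}). C.~Sabbah \cite{Sa} proved constructibility on real blow-ups for moderate growth and rapid decay, and B.~Hepler and A.~Hohl \cite{HH} recovered those complexes from the Riemann--Hilbert correspondence of \cite{DK}. That correspondence may give another route to the first item above. Our proof uses no normal form of connections, and the main theorem does not require holonomicity. At finite points we rely on, or recover, results of \cite{Ze}, \cite{BS} and \cite{KS}. Extension of hyperfunction solutions across convex sets for constant coefficients was studied by A.~Kaneko \cite{Kan}. The weighted spaces follow L.~H\"ormander \cite{H1}, and the normalization of symbols is in the spirit of the Newton polygon method \cite{GV}.

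The paper is arranged as follows. Section 2 fixes the geometry, the sheaves and the quoted results. Section 3 introduces the characteristic set and the resolution. Section 4 constructs the parametrix and proves the vanishing theorem, from which Section 5 deduces the microsupport estimate. Holonomic systems are treated in Section 6, and hyperbolic systems in Section 7.

\section{Preparations}

We use the sheaf theoretic notation of \cite{KS}. Set $z\zeta=\sum z_j\zeta_j$ and $\jz=(1+|z|^2)^{1/2}$. Let $\W=\mathbb{C}[z]\langle\partial\rangle$ with $\partial_j=\partial/\partial z_j$. Throughout the paper, $\M$ is a finitely generated left $\W$-module.

\subsection{Radial compactification}

Let $S$ be the unit sphere of $\mathbb{R}\times E$, with coordinates $(\rho,w)$. By $z\mapsto(1,z)/\jz$ we identify $\DE$ with the hemisphere $\{\rho\ge0\}$. Then $E_\infty=\{\rho=0\}$ is the set of unit vectors of $E$, and $\DM=\DE\cap S_M$ with $S_M=\{\im w=0\}$. We put $M_\infty=\DM\cap E_\infty$ and denote by $E^*_\infty$ the set of unit vectors of $E^*$. Sheaves on $\DE$ are extended by zero to $S$. Microsupports and subanalytic sets are taken in $S$.

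A covector at $p\in S$ is the differential of a unique linear function $\tau\rho+\re(w\zeta)$ vanishing at $p$. We denote it by $(p;\tau,\zeta)$.

Let $f\in C^\infty(S)$ be real. Its derivatives of order $k$ on $E$ are $O(\jz^{-k})$. Extend $f$ to a function $\tilde f$ which is positively homogeneous of degree one, and put $\nabla f=2\partial_w\tilde f|_S$. This is a smooth $E^*$-valued function, and
\begin{equation}\label{eq:nabla}
\begin{gathered}
\nabla f=2\partial_z(\jz f)\ \text{ on } E,\qquad
\nabla(\tau\rho+\re(w\zeta))=\zeta,\\
\re(p\,\nabla f(p))=f(p)\quad(p\in E_\infty).
\end{gathered}
\end{equation}
The last formula is Euler's identity. If $f(p)=0$, then $\nabla f(p)$ is the $\zeta$-component of $df(p)$.

\subsection{Sheaves of exponential type}

A function is of exponential type on an open set $V\subset\DE$ if on each compact subset of $V$ it is bounded by $C\exp(H|z|)$ for some $C$ and $H$. Let $\mathscr{Q}$ be the sheaf of smooth functions all of whose derivatives are of exponential type, and $\Oe$ its subsheaf of holomorphic functions. We need three facts (\cite{HU2}, and Sections 3 and 4 of \cite{HU3}):
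\begin{enumerate}
\item The Dolbeault complex $\mathscr{Q}^{(0,\bullet)}$ is a soft resolution of $\Oe$.
\item Once orientations are fixed, $\RG_{\DM}\Oe[n]\simeq\Be$.
\item The sheaf $\Be$ is soft, and its restriction to $M$ is the sheaf $\mathscr{B}$ of Sato's hyperfunctions.
\end{enumerate}
All these are sheaves of $\W$-modules. Set
$$
\Sol(\M)=\RHom_\W(\M,\Oe).
$$
This complex is bounded, as $\W$ has finite global dimension. For $U$ open in $\DM$, the facts above give
\begin{equation}\label{eq:B}
\begin{gathered}
\RHom_\W(\M,\Be)\simeq\RG_{\DM}\Sol(\M)[n],\\
\Ext^k_\W(\M,\Be(U))\simeq\HH^k(U;\RHom_\W(\M,\Be)).
\end{gathered}
\end{equation}

Let $\mathscr{Q}'$ be the sheaf of distributions which, near each point of $\DE$, are finite sums of derivatives of functions $u$ with $\exp(-H\jz)u\in L^2$ for some $H$. It is a module over $\W$ and over $C^\infty(S)$, hence soft.

\begin{lem}\label{lem:dist}
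The inclusion $\mathscr{Q}^{(0,\bullet)}\to\mathscr{Q}'^{(0,\bullet)}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
On $E$ this is classical. Cutting off a fundamental solution of the Laplacian, we get a compactly supported $G\in L^1$ with $\Delta G=\delta-\chi$ and $\chi\in C_c^\infty$. Write $\Delta=\bar\partial\vartheta+\vartheta\bar\partial$ with $\vartheta$ of constant coefficients. Then $u\mapsto\vartheta(G*u)$ is a homotopy between the identity and $u\mapsto\chi*u$. It acts on the stalks of both complexes at a point of $E_\infty$, and $\chi*$ sends the stalk of $\mathscr{Q}'$ into that of $\mathscr{Q}$.
\end{proof}

We call $K\subset\DM$ a \emph{regular convex set} if it is the closure of a non-empty closed convex subset of $M$. Then $K_\infty=K\cap M_\infty$ consists of the unit vectors of the recession cone of $K\cap M$. The next lemma is a Malgrange type vanishing, obtained by the method of \cite{H1}.

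\begin{lem}\label{lem:convex}
For a regular convex set $K$ we have
$$
\RG_K(\DE;\Oe)[n]\simeq\Gamma_K(\DM;\Be).
$$
\end{lem}
\begin{proof}
By the facts 1 and 2, it suffices to show $\HH^n(\DE\setminus K;\Oe)=0$. Let $r(z)=\operatorname{dist}(z,K\cap M)$. The function $r/\jz$ extends continuously to $\DE$, and its zero set is $K$. On $E\setminus K$ the function $r$ is locally $C^{1,1}$, with $|\grad r|=1$ and $0\le\Delta r\le2n/r$. Put $v=\log(\jz/r)$. Where $v\ge\log2$, we have
$$
\frac1{2r}\le|\grad v|\le\frac2r,\qquad \Delta v\ge-\frac{2n}{r^2}.
$$
Take a smooth increasing $\chi$ which vanishes on $(-\infty,\log2]$ and satisfies $\chi''\ge(8n+8)\chi'$. Such a $\chi$ can grow as fast as we like. Since
$$
\Delta(\jz\chi(v))\ge\jz r^{-2}\big(\chi''/4-(2n+2)\chi'\big)\ge0,
$$
the function $\Phi=\jz(H+\chi(v))$ satisfies $\Delta\Phi\ge1/\jz$ for $H\ge1$.

Given $u\in\mathscr{Q}(\DE\setminus K)$, choose $H$ and $\chi$ so that $\int|u|^2\jz\exp(-\Phi)<\infty$. For $\phi\in C^\infty_c(E\setminus K)$, integration by parts gives
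$$
\frac14\int\Delta\Phi\,|\phi|^2\exp(-\Phi)\le\sum_j\int|\partial_j\phi-\phi\,\partial_j\Phi|^2\exp(-\Phi).
$$
By the Hahn--Banach theorem, $u=\sum\partial u_j/\partial\bar z_j$ with $\int|u_j|^2\exp(-\Phi)<\infty$. These $u_j$ belong to $\mathscr{Q}'(\DE\setminus K)$, and Lemma \ref{lem:dist} finishes the proof.
\end{proof}

\subsection{Results from microlocal sheaf theory}

Let $F$ and $G$ be bounded complexes of sheaves on a real analytic manifold $Y$. We quote the following from \cite{KS}.
\begin{enumerate}
\item[S1.] (Proposition 5.1.1.) Let $Y$ be a vector space, $\pi\in Y^*$, and $\gamma$ a closed convex cone with $\pi<0$ on $\gamma\setminus\{0\}$. If, for some $\epsilon>0$, we have $\RG_c((x+\gamma)\cap\{\pi>-\epsilon\};F)=0$ for all $x$ near $0$, then $(0;\pi)\notin\MS(F)$.
\item[S2.] (Propositions 5.4.13, 5.4.14.) If $Y'$ is a closed submanifold and $\MS(F)\cap T^*_{Y'}Y$ lies in the zero section, then $F|_{Y'}\otimes\omega_{Y'/Y}\simeq\RG_{Y'}F|_{Y'}$. If $\MS(F)\cap\MS(G)$ lies in the zero section, then $\MS(\RHom(G,F))\subset\MS(F)-\MS(G)$.
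\item[S3.] (Corollary 5.4.19.) If a smooth function $\phi$ is proper and bounded below on $\operatorname{supp}F$, and $d\phi$ never lies in $\MS(F)$, then $\RG(Y;F)=0$.
\item[S4.] (Proposition 8.3.12, Theorem 8.4.2, Lemma 8.4.7.) Suppose that $\MS(F)$ lies in a closed conic subanalytic isotropic set $\Lambda$. Then $F$ is weakly $\mathbb{R}$-constructible. Let $\phi\ge0$ be real analytic and proper. For small $\epsilon>0$ we have $d\phi\notin\Lambda$ on $\{\phi=\epsilon\}$, and the restrictions
$$
\RG(\{\phi\le\epsilon\};F)\to\RG(\{\phi<\epsilon\};F)\to\RG(\{\phi=0\};F)
$$
are isomorphisms.
\item[S5.] (Proposition 2.7.1.) Let a locally closed set $Z$ be the union of subsets $Z_j\subset\operatorname{Int}_ZZ_{j+1}$, all open or all closed in $Z$. If the restrictions $\RG(Z_{j+1};F)\to\RG(Z_j;F)$ are isomorphisms, so are the restrictions $\RG(Z;F)\to\RG(Z_j;F)$.
\item[S6.] (Theorem 11.3.3, Corollary 6.4.4.) Call $\xi\in M^*$ \emph{hyperbolic} for $\M$ at $x\in M$ if the usual characteristic variety of $\M$ contains no sequence $(z_\nu,\zeta_\nu)$ with $z_\nu\to x$, $\re\zeta_\nu\to\xi$ and $|\im z_\nu||\im\zeta_\nu|\to0$. In that case $(x;\xi)\notin\MS(\RHom_\W(\M,\mathscr{B}))$.
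\end{enumerate}

\section{Characteristic set at infinity}

\subsection{Definition}

By a \emph{weight} we mean a pair $\omega=(a,b)$ of positive integers, or the pair $(0,1)$. Filter $\W$ by $\deg_\omega z_j=a$ and $\deg_\omega\partial_j=b$, so that $\gr_\omega\W=\mathbb{C}[z,\zeta]$. Let $\Char_\omega(\M)\subset E\times E^*$ be the support of $\gr_\omega\M$ for a good filtration. It does not depend on the filtration, and it is stable under $(z,\zeta)\mapsto(t^az,t^b\zeta)$. The weight $(0,1)$ gives the usual characteristic variety.

\begin{df}\label{def:Ch}
The \emph{characteristic set} $\Ch(\M)\subset\DE\times E^*_\infty$ consists of
\begin{enumerate}
\item the points $(z,\zeta/|\zeta|)\in E\times E^*_\infty$ with $(z,\zeta)\in\Char_{(0,1)}(\M)$ and $\zeta\ne0$;
\item the points $(z/|z|,\zeta/|\zeta|)\in E_\infty\times E^*_\infty$ with $z\ne0$, $\zeta\ne0$ and $(z,\zeta)\in\Char_{(a,b)}(\M)$ for some $a,b\ge1$.
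\end{enumerate}
A pair $(p,q)\in\DE\times E^*$ is \emph{non-characteristic} if $q\ne0$ and $(p,q/|q|)\notin\Ch(\M)$. We also set
$$
\Lambda(\M)=\{(p;\tau,\zeta)\in T^*S;\ p\in\DE,\ (p,\zeta)\text{ is not non-characteristic}\}.
$$
\end{df}

\begin{es}
Let $n=1$ and $\M=\W/\W(\partial-2z)$. Only $\Char_{(1,1)}(\M)=\{\zeta=2z\}$ contributes, and $\Ch(\M)=\{(p,p);\,|p|=1\}\subset E_\infty\times E^*_\infty$. A covector at $p\in E_\infty$ satisfies $\re(p\zeta)=0$. Hence $\Lambda(\M)$ has covectors with $\zeta\ne0$ exactly over the four Stokes directions $\re p^2=0$.
\end{es}

\subsection{A resolution adapted to all weights}

Let $L$ be a free $\W$-module with a finite basis. A monomial order on $L$ is a total order on the monomials $z^\alpha\partial^\beta e$, with $e$ in the basis, which is invariant under translation of $(\alpha,\beta)$ and refines divisibility. The next lemma is known for ideals (\cite{Sm}, \cite{Bo}). We repeat the compactness argument of \cite{Si} and \cite{Bo}.

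\begin{lem}\label{lem:UGB}
A submodule $L'\subset L$ has a finite subset which is a Gr\"obner basis for every monomial order.
\end{lem}
\begin{proof}
Monomial orders form a closed subset of a product of two-point spaces, hence a compact space. Let $\mathcal{G}$ be a finite Gr\"obner basis for an order $\prec$. Let $\prec'$ select the same leading monomials in the elements of $\mathcal{G}$, which is an open condition. The standard monomials of $L'$ for $\prec'$ are then standard for $\prec$. Both families are bases of $L/L'$, so they coincide, and $\mathcal{G}$ is a Gr\"obner basis for $\prec'$. The union of finitely many such $\mathcal{G}$ has the required property.
\end{proof}

Construct a resolution $\cdots\to L_1\to L_0\to\M\to0$ by free modules with finite bases $\mathcal{E}_i$ as follows. The module $L_0$ is arbitrary. The set $\mathcal{E}_{i+1}$ is mapped to the non-zero elements of a basis, as in Lemma \ref{lem:UGB}, of the kernel in $L_i$. Write $e'\mapsto\sum_eP_{e'e}\,e$ for the differential.

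For $P=\sum c_{\alpha\beta}z^\alpha\partial^\beta$, put $P(z,\zeta)=\sum c_{\alpha\beta}z^\alpha\zeta^\beta$ and $\mu_P(s,t)=\sum|c_{\alpha\beta}|s^{|\alpha|}t^{|\beta|}$. Define non-zero polynomials with non-negative coefficients by
$$
\mu_e=1\quad(e\in\mathcal{E}_0),\qquad
\mu_{e'}=\sum_{e\in\mathcal{E}_i}\mu_{P_{e'e}}\,\mu_e\quad(e'\in\mathcal{E}_{i+1}).
$$
Let $\deg_\omega e$ be the degree of $\mu_e$ for $\deg s=a$ and $\deg t=b$, and put $m_e=\deg_{(0,1)}e$. As no cancellation occurs, $\deg_\omega e'$ is the degree of the image of $e'$.

Set $V^i=\mathbb{C}^{\mathcal{E}_i}$. Let $\sigma_\omega(z,\zeta):V^i\to V^{i+1}$ be the matrix whose $(e',e)$ entry is the part of $P_{e'e}(z,\zeta)$ of degree $\deg_\omega e'-\deg_\omega e$.

\begin{lem}\label{lem:strict}
For each weight $\omega$, $(V^\bullet,\sigma_\omega(z,\zeta))$ is a complex. It is exact if $(z,\zeta)\notin\Char_\omega(\M)$. Otherwise $\sigma_\omega(z,\zeta)$ is not injective on $V^0$.
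\end{lem}
\begin{proof}
Refine $\deg_\omega$ to a monomial order on $L_i$. By Gr\"obner division, an element of the kernel of degree at most $k$ is the image of an element of $L_{i+1}$ of degree at most $k$. So $\gr_\omega L_\bullet$ is a free resolution of $\gr_\omega\M$. Our complex is the dual of its fiber at $(z,\zeta)$.
\end{proof}

For $z\in E$, $\lambda\ge1$ and $\eta\in E^*$, define the \emph{normalized symbol} $\sigma(z,\lambda,\eta):V^i\to V^{i+1}$ by
\begin{equation}\label{eq:sigma}
\sigma(z,\lambda,\eta)_{e'e}=P_{e'e}(z,\lambda\eta)\,\frac{\mu_e(\jz,\lambda)}{\mu_{e'}(\jz,\lambda)}.
\end{equation}
This entry is a polynomial in $\eta$ of degree at most $m_{e'}-m_e$, with coefficients of modulus at most $1$. In general $\sigma$ is not a complex, but its limits are.

\begin{prop}\label{prop:limit}
Fix $d\ge0$. There is an integer $N\ge1$ such that $\Char_{(N,1)}(\M)$ is stable under separate dilations of $z$ and $\zeta$, and such that the following holds. Let $z_\nu\to p$ in $\DE$, $\lambda_\nu\to\infty$ and $\eta_\nu\to q$. Then, along a subsequence, the maps $\sigma(z_\nu,\lambda_\nu,\eta_\nu)$ on $V^0,\dots,V^d$ converge to a complex isomorphic to
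\begin{enumerate}
\item $\sigma_{(0,1)}(p,q)$, if $p\in E$;
\item $\sigma_{(a,b)}(sp,q)$ for some $a,b\ge1$ and $s>0$, if $p\in E_\infty$;
\item $\sigma_{(N,1)}(p,q)$, if $\langle z_\nu\rangle\ge\lambda_\nu^N$ for all $\nu$.
\end{enumerate}
In particular, the limit is exact at $V^0,\dots,V^d$ if $(p,q)$ is non-characteristic.
\end{prop}
\begin{proof}
Put $s_\nu=\langle z_\nu\rangle$. If $p\in E$, then $\mu_e(s_\nu,\lambda_\nu)\sim c_e\lambda_\nu^{m_e}$ with $c_e>0$, and the claim 1 follows.

Let $p\in E_\infty$. Let $A\subset\mathbb{Z}^2$ be the finite set of non-zero differences of exponents of two monomials of one $\mu_e$, where $e\in\mathcal{E}_0\cup\dots\cup\mathcal{E}_{d+1}$. We may assume that $s_\nu^k\lambda_\nu^m$ converges in $[0,\infty]$ for each $(k,m)\in A$.

Suppose first that one of these limits is finite and non-zero. Then $km<0$, so $s_\nu\lambda_\nu^{-a/b}\to s\in(0,\infty)$ for some $\omega=(a,b)$ with $a,b\ge1$. With $t_\nu=\lambda_\nu^{1/b}$ we have $z_\nu=t_\nu^a(sp+o(1))$ and $\mu_e(s_\nu,\lambda_\nu)\sim c_et_\nu^{\deg_\omega e}$, $c_e>0$. Hence the limit of \eqref{eq:sigma} is $\sigma_\omega(sp,q)_{e'e}\,c_e/c_{e'}$.

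Suppose next that every limit is $0$ or $\infty$. Approximating the direction of $(\log s_\nu,\log\lambda_\nu)$ for one large $\nu$, we find $\omega=(a,b)$ with $a,b\ge1$ such that $ak+bm>0$ when the limit is $\infty$, and $ak+bm<0$ when it is $0$. Each $\mu_e$ then has a unique monomial $c_es^{k_e}t^{l_e}$ of top $\omega$-degree, and this monomial dominates the others along the sequence. A monomial of $\mu_{P_{e'e}}$ multiplied by $s^{k_e}t^{l_e}$ occurs in $\mu_{e'}$. Therefore $(\sigma_\omega)_{e'e}$ is the part of $P_{e'e}$ of bidegree $(k_{e'}-k_e,\,l_{e'}-l_e)$, and the limit of \eqref{eq:sigma} is $\sigma_\omega(p,q)_{e'e}\,c_e/c_{e'}$. This proves the claim 2.

Finally, take $N>|m|$ for all $(k,m)\in A$. If $s_\nu\ge\lambda_\nu^N$, we are in the second case and may take $\omega=(N,1)$. The bidegrees just found show that separate dilations change $\sigma_{(N,1)}$ to an isomorphic complex. By Lemma \ref{lem:strict}, they preserve $\Char_{(N,1)}(\M)$.
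\end{proof}

\begin{cor}\label{cor:closed}
The sets $\Ch(\M)$ and $\Lambda(\M)$ are closed and semi-algebraic. In particular, being non-characteristic is an open condition.
\end{cor}
\begin{proof}
As $\omega$ varies, $\sigma_\omega|_{V^0}$ takes finitely many forms. So there are finitely many varieties $\Char_\omega(\M)$, and both sets are semi-algebraic.

Let $(z,\zeta)\in\Char_{(a,b)}(\M)$ with $\zeta\ne0$. As $t\to\infty$, the map $\sigma(t^az,t^b|\zeta|,\zeta/|\zeta|)$ on $V^0$ tends to a non-injective map. Hence, if $(p,q)$ is in the closure of $\Ch(\M)$, a diagonal argument gives a sequence as in Proposition \ref{prop:limit} along which the least singular value of $\sigma|_{V^0}$ tends to $0$. By that proposition, $(p,q)\in\Ch(\M)$.
\end{proof}

\subsection{The holonomic case}

\begin{prop}\label{prop:iso}
Let $\M$ be holonomic. Then $\Lambda(\M)$ is isotropic, and $z\zeta=0$ on $\Char_{(N,1)}(\M)$ for $N$ as in Proposition \ref{prop:limit}.
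\end{prop}
\begin{proof}
We first recall why $\Char_\omega(\M)$ is Lagrangian. Its dimension is at most $n$. This is the definition of holonomicity for $\omega=(0,1)$, and for the other weights the dimension is the Gelfand--Kirillov dimension of $\M$ (\cite{Sm}, Section 3).

In the Rees ring, with parameter $h$, we have $[\partial_i,z_j]=\delta_{ij}\hbar$ with $\hbar=h^{a+b}$. The Rees module of $\M$ is finitely generated over the subring generated by $z$, $\partial$ and $\hbar$, and it has no $\hbar$-torsion. Its reduction modulo $\hbar$ is an iterated extension of copies of $\gr_\omega\M$. By Gabber's theorem (\cite{Ga}, Theorem II), the support of such a reduction is involutive.

Now contract $d\zeta\wedge dz$ with the vector field $a\,z\partial_z+b\,\zeta\partial_\zeta$, which is tangent to $\Char_\omega(\M)$. We obtain $b\,\zeta dz=a\,zd\zeta$ there, that is,
\begin{equation}\label{eq:liouville}
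(a+b)\,\zeta dz=a\,d(z\zeta)\quad\text{on }\Char_\omega(\M).
\end{equation}
On $\Char_{(N,1)}(\M)$ both $z\partial_z$ and $\zeta\partial_\zeta$ are tangent. So $d(z\zeta)=0$ there, and $z\zeta=0$ by homogeneity.

Over $E$, the set $\Lambda(\M)$ is the union of $\Char_{(0,1)}(\M)$ and the zero section, which is isotropic. Over $E_\infty$, the canonical one-form is $\re(\zeta dw)$, which vanishes on $\{\zeta=0\}$. The remaining part is a finite union of images of the sets
$$
\{(z,\zeta)\in\Char_{(a,b)}(\M);\ z\ne0,\ \re(z\zeta)=0\}\times\mathbb{R}_+\times\mathbb{R}
$$
under $(z,\zeta,c,\tau)\mapsto(z/|z|;\tau,c\zeta)$. The canonical form pulls back to $c|z|^{-1}\re(\zeta dz)$, which vanishes by \eqref{eq:liouville}. The vanishing of a one-form on a semi-algebraic set passes to subsets, images and finite unions (\cite{KS}, Section 8.3). This completes the proof.
\end{proof}

\section{Weighted Dolbeault complexes of a system}

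Let $\mathcal{C}$ and $\mathcal{C}'$ be the total complexes of $\Hom_\W(L_\bullet,\mathscr{Q}^{(0,\bullet)})$ and $\Hom_\W(L_\bullet,\mathscr{Q}'^{(0,\bullet)})$, with differential $D$. By Lemma \ref{lem:dist}, both are soft representatives of $\Sol(\M)$. An element of degree $k$ has components $u_{e,J}$ with $e\in\mathcal{E}_i$, $J\subset\{1,\dots,n\}$ and $i+|J|=k$.

\subsection{Weights}

Fix $d\ge0$ and finitely many real functions $\varphi,f_i,g_j\in C^\infty(S)$. Either of the families $f_i$, $g_j$ may be empty. Put
$$
Z^\sharp=\{p\in\DE;\ f_i\ge0,\ g_j\ge0\},\qquad
\Omega=\{z\in E;\ f_i>0,\ g_j>0\},
$$
and assume $\varphi>0$ on $Z^\sharp$. A covector $q$ is \emph{admissible} at $p\in Z^\sharp$ if
\begin{equation}\label{eq:adm}
q=c_0\nabla\varphi(p)+\sum c_i\nabla f_i(p)-\sum c'_j\nabla g_j(p),
\end{equation}
where the coefficients are non-negative with sum $1$, and $c_if_i(p)=c'_jg_j(p)=0$ for all $i,j$.

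For $H\ge1$, define on $\Omega$
\begin{gather*}
\Phi_H=\jz\Big(H\varphi-\sum\frac1{f_i}+\sum\frac1{g_j}\Big),\\
\lambda_H=H+\sum\frac1{f_i^2}+\sum\frac1{g_j^2},\qquad
\eta_H=\frac{2\partial_z\Phi_H}{\lambda_H}.
\end{gather*}
By \eqref{eq:nabla},
$$
\lambda_H\eta_H=H\nabla\varphi+\sum\frac{\nabla f_i}{f_i^2}-\sum\frac{\nabla g_j}{g_j^2}
+2\Big(\sum\frac1{g_j}-\sum\frac1{f_i}\Big)\nabla1.
$$
The last term is $O(\lambda_H^{1/2})$. This gives the following lemma.

\begin{lem}\label{lem:adm}
Let $z_\nu\in\Omega$ and $H_\nu\to\infty$. Along a subsequence, $z_\nu\to p\in Z^\sharp$ and $\eta_{H_\nu}(z_\nu)$ tends to a covector \eqref{eq:adm} admissible at $p$, with $c_0=\lim H_\nu/\lambda_{H_\nu}(z_\nu)$.
\end{lem}

Since $1/f_i$ and $1/g_j$ are at most $\lambda_H^{1/2}$, we also have, uniformly in $H$,
\begin{equation}\label{eq:slow}
|\eta_H|\le C,\qquad|\grad\lambda_H^{-1/2}|\le C,\qquad|\operatorname{Hess}\Phi_H|\le C\lambda_H^{3/2}.
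\end{equation}
The function $\lambda_H^{-1/2}$ tends to $0$ at $\partial\Omega$, so $\operatorname{dist}(z,\partial\Omega)\ge C^{-1}\lambda_H(z)^{-1/2}$.

Let $\ell$ be $n$ plus the largest $m_e$ for $e\in\mathcal{E}_0\cup\dots\cup\mathcal{E}_{d+1}$, and put $\ell_{e,J}=\ell-m_e-|J|\ge0$. For $k\le d+1$, let $\cH^k_H$ be the Hilbert space of cochains of degree $k$ on $\Omega$ with finite norm
$$
\|u\|_H^2=\sum_{e,J}\ \sum_{|\alpha|\le\ell_{e,J}}\int_\Omega
\frac{|\partial_{x,y}^\alpha u_{e,J}|^2\exp(-2\Phi_H)}{\lambda_H^{2|\alpha|+2|J|}\,\mu_e(\jz,\lambda_H)^2}\,dx\,dy,
$$
where $z=x+\sqrt{-1}y$. These spaces increase with $H$.

\subsection{Construction of a parametrix}

\begin{prop}\label{prop:param}
Let $\Omega_H\subset\Omega$ $(H\ge1)$ be subsets with $\Omega\setminus\Omega_H$ relatively compact in $\Omega$. Assume the following condition.
\begin{enumerate}
\item[E.] Every sequence $z_\nu\in\Omega_{H_\nu}$ with $H_\nu\to\infty$ has a subsequence along which $\sigma(z_\nu,\lambda_{H_\nu}(z_\nu),\eta_{H_\nu}(z_\nu))$ converges to a complex exact at $V^0,\dots,V^d$.
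\end{enumerate}
Then there are $\kappa\ge1$ and $H_0\ge1$ with these properties for $H\ge H_0$. The operator $D$ is bounded on $\cH_H$, and $C_c^\infty(\Omega)$ is dense in $\cH_H$. Moreover, there are operators $h$, $R$, $T$, bounded on $\cH_{H'}$ for every $H'\in[H,(1+\kappa^{-1})H]$, such that in degrees at most $d$
\begin{equation}\label{eq:param}
Dh+hD=1-R-T,\qquad\|R\|_{H'}\le1/2.
\end{equation}
The operator $T$ is compact with values in $C^\infty_c(\Omega)$, and $T=0$ if $\Omega_H=\Omega$.
\end{prop}
\begin{proof}
We always take $H$ large in terms of $\kappa$. Constants written $C$ are independent of $\kappa$, $H$, $H'$ and of the indices $\nu$ and $\delta$ below.

\emph{Step 1: localization.} By \eqref{eq:slow}, the ball with center $z$ and radius $2\kappa/\lambda_H(z)$ lies in $\Omega$, and $\lambda_H$ varies on it by a factor at most $2$. Hence there is a locally finite covering of $\Omega$ by balls $B_\nu$, with centers $z_\nu$ and radii $\kappa/\lambda_\nu$, where $\lambda_\nu=\lambda_H(z_\nu)$, such that at most $C$ balls meet at any point. There are also real $\chi_\nu\in C_c^\infty(B_\nu)$ with
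$$
\sum\chi_\nu^2=1,\qquad|\partial_{x,y}^\alpha\chi_\nu|\le C_\alpha(\lambda_\nu/\kappa)^{|\alpha|}
$$
(\cite{H2}, Section 1.4). Put $\eta_\nu=\eta_H(z_\nu)$ and $\zeta_\nu=\lambda_\nu\eta_\nu$. On $B_\nu$, Taylor's formula and \eqref{eq:slow} give
$$
|\Phi_{H'}(z)-\Phi_{H'}(z_\nu)-\re((z-z_\nu)\zeta_\nu)|
\le C\kappa^2\lambda_\nu^{-1/2}+C(H'-H)\kappa/\lambda_\nu\le C.
$$
Use the variable $\tilde z=\lambda_\nu(z-z_\nu)$, and write on $B_\nu$
$$
u_{e,J}(z)=\exp((z-z_\nu)\zeta_\nu)\,\lambda_\nu^{|J|}\,\mu_e(\langle z_\nu\rangle,\lambda_\nu)\,v_{e,J}(\tilde z).
$$
Up to a factor between $C^{-1}$ and $C$, the part of $\|u\|_{H'}$ over $B_\nu$ equals $\lambda_\nu^{-n}\exp(-\Phi_{H'}(z_\nu))$ times the norm of $v$ in the sum of the Sobolev spaces of order $\ell_{e,J}$ on $\{|\tilde z|<\kappa\}$. We use these coordinates on each ball.

In them, $D$ differs from the constant coefficient operator
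$$
D_\nu=\bar\partial_{\tilde z}+\sigma(z_\nu,\lambda_\nu,\eta_\nu+\partial_{\tilde z})
$$
only through the variation of the polynomial coefficients on $B_\nu$. The coefficients of $D-D_\nu$, with all their derivatives, are therefore $O(\kappa/H)$. Since $P_{e'e}$ has order at most $m_{e'}-m_e$, we get on $B_\nu$
\begin{equation}\label{eq:errors}
\|D_\nu\|\le C,\qquad\|D-D_\nu\|\le C\kappa/H,\qquad\|[D,\chi_\nu]\|\le C/\kappa.
\end{equation}
Thus $D$ is bounded. The series $\sum\chi_\nu^2u$ converges to $u$ in norm, which gives the density of $C_c^\infty(\Omega)$.

\emph{Step 2: homotopies for the symbols.} Let $\delta>0$. The limits of all the convergent sequences in the condition E form a compact set of complexes exact at $V^0,\dots,V^d$. Each of them has a contracting homotopy in these degrees, which remains a homotopy up to $\delta$ for nearby matrices. Call $\nu$ \emph{good} if $z_\nu\in\Omega_H$. By compactness, for large $H$ and good $\nu$ there is $k_\nu:V^\bullet\to V^{\bullet-1}$ with
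$$
\|k_\nu\|\le C_\delta,\qquad\|\sigma_\nu k_\nu+k_\nu\sigma_\nu-1\|\le\delta\quad\text{on }V^0,\dots,V^d,
$$
where $\sigma_\nu=\sigma(z_\nu,\lambda_\nu,\eta_\nu)$. Here $C_\delta$ depends on $\delta$, but not on $\kappa$, $H$ or $\nu$. For the finitely many other $\nu$, put $k_\nu=0$.

\emph{Step 3: homotopies for $D_\nu$.} At the frequency $\theta\in\mathbb{C}^n=\mathbb{R}^{2n}$, the symbol of $D_\nu$ is $\varepsilon(\theta)+\sigma_\nu(\theta)$. Here $\varepsilon(\theta)$ is the exterior product by $\frac{\sqrt{-1}}2\sum\theta_j\,d\bar{\tilde z}_j$, and
$$
\sigma_\nu(\theta)=\sigma\big(z_\nu,\lambda_\nu,\eta_\nu+\tfrac{\sqrt{-1}}2\bar\theta\big).
$$
For $\theta\ne0$, let $\iota(\theta)$ be the interior product, homogeneous of degree $-1$, with $\varepsilon\iota+\iota\varepsilon=1$. By the sign rule of the total complex, $\sigma_\nu(\theta)$ and $k_\nu$ anticommute with $\varepsilon$ and $\iota$.

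We have $\|\sigma_\nu(\theta)-\sigma_\nu\|\le C|\theta|$ for $|\theta|\le1$. So we can take a cut-off $0\le\psi\le1$, equal to $1$ near $0$ and depending only on $\delta$, such that for good $\nu$
$$
\|1-\sigma_\nu(\theta)k_\nu-k_\nu\sigma_\nu(\theta)\|\le2\delta\quad\text{on }\operatorname{supp}\psi\subset\{|\theta|\le1\}.
$$
Let $h_\nu$ be the Fourier multiplier $\psi k_\nu+(1-\psi)\iota$. It is bounded by a constant $C_\delta$ on our Sobolev spaces, and
$$
D_\nu h_\nu+h_\nu D_\nu=1-R_\nu,
$$
where $R_\nu$ is the multiplier $\psi(\theta)\big(1-\sigma_\nu(\theta)k_\nu-k_\nu\sigma_\nu(\theta)\big)$. For good $\nu$ we have $\|R_\nu\|\le C\delta$. For the other $\nu$, $R_\nu$ is smoothing.

\emph{Step 4: gluing.} Put $h=\sum\chi_\nu h_\nu\chi_\nu$. Then
\begin{align*}
Dh+hD=1&-\sum\chi_\nu R_\nu\chi_\nu+\sum\big([D,\chi_\nu]h_\nu\chi_\nu-\chi_\nu h_\nu[D,\chi_\nu]\big)\\
&+\sum\big(\chi_\nu(D-D_\nu)h_\nu\chi_\nu+\chi_\nu h_\nu(D-D_\nu)\chi_\nu\big).
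\end{align*}
Let $T$ be the sum of the $\chi_\nu R_\nu\chi_\nu$ over the indices which are not good, and collect the other error terms in $R$. The term of index $\nu$ depends only on $u|_{B_\nu}$ and is supported in $B_\nu$. By the bounded overlap and \eqref{eq:errors},
$$
\|R\|_{H'}\le C\delta+C_\delta(\kappa^{-1}+\kappa/H).
$$
Choose $\delta$ small, then $\kappa$ large, and then $H_0$ large. This proves \eqref{eq:param}.
\end{proof}

\begin{cor}\label{cor:coh}
Keep the assumptions of Proposition \ref{prop:param}, and let $k<d$ and $H\ge H_0$.
\begin{enumerate}
\item If $\Omega_H=\Omega$, then $\HH^k(\cH_H)=0$.
\item In general, $\HH^k(\cH_{H_0})$ has finite dimension and maps onto $\HH^k(\cH_H)$.
\end{enumerate}
\end{cor}
\begin{proof}
On the closed subspace of cocycles of $\cH^k_H$ we have $Dh=1-R-T$. Compose with the orthogonal projection onto this subspace. We see that $Dh$ is, as an endomorphism of the cocycles, the sum of an invertible operator and a compact one. Its range therefore has finite codimension, and it is onto if $T=0$. This gives the claim 1 and the finiteness.

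Now let $u\in\cH^k_{H'}$ be a cocycle, with $H\le H'\le(1+\kappa^{-1})H$, and put $u'=(1-R)^{-1}u$. The operator $1-R-T=Dh+hD$ commutes with $D$, so
$$
(1-R)Du'=TDu'-DTu'\in C_c^\infty(\Omega).
$$
Since the Neumann series of $R$ converges on both spaces, $Du'\in\cH_H$. Then $u-Dhu'=hDu'+Tu'$ belongs to $\cH_H$. Thus $\HH^k(\cH_H)\to\HH^k(\cH_{H'})$ is onto. Finitely many such steps lead from $H_0$ to any larger value.
\end{proof}

\subsection{A vanishing theorem}

\begin{teo}\label{thm:vanish}
Assume that $\varphi>0$ on $Z^\sharp$, and that $(p,q)$ is non-characteristic whenever $p\in Z^\sharp$ and $q$ is admissible at $p$. Put $Z=\{p\in\DE;\ f_i>0,\ g_j\ge0\}$. Then
$$
\RG_c(Z;\Sol(\M))=0.
$$
\end{teo}
\begin{proof}
Put $U=\{p\in\DE;\ f_i>0\text{ for all }i\}$. By softness, a class of degree $k$ is represented by some $u\in\Gamma_c(U;\mathcal{C}^k)$ such that $Du$ vanishes near $Z$. Take $\delta>0$ so small that all $f_i>2\delta$ on $\operatorname{supp}u$, and that $Du=0$ on
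$$
G=\{p\in\DE;\ g_j>-\delta\text{ for all }j\}.
$$
By compactness and Corollary \ref{cor:closed}, the functions $\varphi$, $f_i-\delta$, $g_j+\delta$ still satisfy the hypotheses when $\delta$ is small. Form $\Omega$ and $\cH_H$ with these functions and with $d=k+1$. By Lemma \ref{lem:adm} and Proposition \ref{prop:limit}, the condition E holds with $\Omega_H=\Omega$.

On $\Omega\cap\operatorname{supp}u$ we have $\Phi_H\ge(cH-C)\jz$ with $c>0$. The finitely many derivatives of $u$ which occur in the norm are $O(\exp(C\jz))$. Hence $u|_\Omega$ is a cocycle of $\cH_H$ for large $H$. By Corollary \ref{cor:coh}, $u=Dv$ on $\Omega$ for some $v\in\cH_H^{k-1}$.

The factor $\exp(\jz/(f_i-\delta))$ dominates every power of $1/(f_i-\delta)$. So, on the intersection of $\Omega$ with any compact subset of $G$, the densities in the norm $\|\cdot\|_H$ are bounded below by $\exp(-C\jz)$ for some $C$. Extension by zero therefore maps $\cH_H$ into $\Gamma(G;\mathcal{C}')$. It commutes with $D$, because $C_c^\infty(\Omega)$ is dense. We obtain $\tilde v\in\Gamma(G;\mathcal{C}')$, supported where all $f_i\ge\delta$, with $D\tilde v=u$ on $G$.

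Multiply $\tilde v$ by a function in $C_c^\infty(G)$ equal to $1$ near the set where all $g_j\ge0$. The result is an element of $\Gamma_c(U;\mathcal{C}')$ whose differential equals $u$ near $Z$. As $\mathcal{C}\to\mathcal{C}'$ is a quasi-isomorphism, the class of $u$ is zero.
\end{proof}

\section{Microsupport of the solution complex}

\subsection{The main estimate}

\begin{teo}\label{thm:SS}
For every finitely generated $\W$-module $\M$, we have
$$
\MS(\Sol(\M))\subset\Lambda(\M).
$$
\end{teo}
\begin{proof}
Let $p_0\in\DE$, and let $\pi_0=(p_0;\tau_0,\zeta_0)$ be a covector outside $\Lambda(\M)$. By Corollary \ref{cor:closed}, there are a neighborhood $O$ of $p_0$ in $S$ and an open ball $Q$ around $\zeta_0$ such that all pairs in $(O\cap\DE)\times Q$ are non-characteristic.

Let $l(p)$ be the Euclidean scalar product of $p$ and $p_0$ in $\mathbb{R}\times E$. We use the chart $p\mapsto p/l(p)-p_0$ of the hemisphere $\{l>0\}$. A covector $\pi$ at $p_0$ is a linear function on $\mathbb{R}\times E$, and $\pi/l$ is the corresponding linear function on the chart.

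Choose covectors $\pi_1,\dots,\pi_m$ at $p_0$ whose $\zeta$-components lie in $Q$, and which span a convex cone containing $\pi_0$ in its interior. Then $\pi_0<0$ on $\gamma\setminus\{0\}$, where $\gamma=\{\pi_1\le0,\dots,\pi_m\le0\}$. For a point $x$ of the chart and $\epsilon>0$, put
$$
\varphi=\pi_0+2\epsilon l,\qquad f=\pi_0+\epsilon l,\qquad
g_j=\pi_j(x)\,l-\pi_j,\qquad g_0=l-1/2.
$$
Fix $\epsilon$ small and let $x$ be close to $0$. The polytope $(x+\gamma)\cap\{\pi_0\ge-\epsilon\}$ of the chart then lies in $O\cap\{g_0>0\}$, and its intersection with $\DE$ is $Z^\sharp$. On it $\varphi>0$. By \eqref{eq:nabla}, the covectors $\nabla\varphi$, $\nabla f$ and $-\nabla g_j$ $(j\ge1)$ are constant and lie in $Q$. So every admissible covector lies in $Q$. Theorem \ref{thm:vanish} gives
$$
\RG_c\big((x+\gamma)\cap\{\pi_0>-\epsilon\};\Sol(\M)\big)=0,
$$
and S1 shows $\pi_0\notin\MS(\Sol(\M))$.
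\end{proof}

We do not claim equality in this estimate.

\subsection{Elliptic regularity at infinity}

Let $\mathscr{A}^{\exp}=\Oe|_{\DM}$ be the sheaf of real analytic functions of exponential type.

\begin{cor}
Let $U\subset\DM$ be open. Assume that $(p,\sqrt{-1}\eta)$ is non-characteristic for all $p\in U$ and all non-zero $\eta\in M^*$. Then, on $U$,
$$
\RHom_\W(\M,\mathscr{A}^{\exp})\xrightarrow{\ \sim\ }\RHom_\W(\M,\Be).
$$
\end{cor}
\begin{proof}
The conormal covectors of $S_M$ are the $(p;0,\sqrt{-1}\eta)$. Apply Theorem \ref{thm:SS}, S2 and \eqref{eq:B}.
\end{proof}

\section{Holonomic systems}

In this section $\M$ is holonomic, and $F=\Sol(\M)$. Let $p_0\in\DE$, and let $l$ be the scalar product with $p_0$. For $\epsilon>0$, put
$$
g=l-1+\epsilon,\qquad B=\{p\in\DE;\ g\ge0\},\qquad B^\circ=\{p\in\DE;\ g>0\}.
$$
By Theorem \ref{thm:SS} and Proposition \ref{prop:iso}, we may apply S4 to $\Lambda(\M)$ and $\phi=1-l$. Thus $F$ is weakly $\mathbb{R}$-constructible, and for small $\epsilon$ we have
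\begin{gather}
\RG(B;F)\xrightarrow{\ \sim\ }\RG(B^\circ;F)\xrightarrow{\ \sim\ }F_{p_0},\label{eq:ball}\\
(p,-\nabla g(p))\text{ is non-characteristic for }p\in B\setminus B^\circ.\label{eq:ballnc}
\end{gather}
Take $\varphi=1$. The admissible covectors for $\varphi$ and $g$ are then
\begin{equation}\label{eq:q}
q=c_0\nabla1(p)-c'\nabla g(p),\qquad c_0,c'\ge0,\quad c_0+c'=1,\quad c'g(p)=0.
\end{equation}
By \eqref{eq:nabla}, they satisfy $\re(pq)=c_0$ when $p\in E_\infty$.

\subsection{Constructibility and finiteness}

Weak constructibility does not by itself give finite dimension here. The exponential type of a section is unbounded, so restriction to a smaller neighborhood does not factor through a Banach space. We use Corollary \ref{cor:coh} to lower the type to a fixed value.

\begin{teo}\label{thm:finite}
Let $\M$ be holonomic. Then $\Sol(\M)$ and $\RHom_\W(\M,\Be)$ are $\mathbb{R}$-constructible. For every $k$, the spaces
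$$
\Ext^k_\W(\M,\Be(U))\quad\text{and}\quad\Ext^k_\W(\M,\Gamma_K(\DM;\Be))
$$
have finite dimension, whenever $U\subset\DM$ is open and subanalytic, and $K$ is a subanalytic regular convex set.
\end{teo}
\begin{proof}
We show that $\HH^k(F)_{p_0}$ has finite dimension. Form $\Omega$ and $\cH_H$ with $\varphi=1$, the single function $g$, and $d=k+1$. With $N$ as in Proposition \ref{prop:limit}, put
$$
\Omega_H=\{z\in\Omega;\ g(z)\le1/H\ \text{ or }\ \jz\ge\lambda_H(z)^N\}.
$$
On $\Omega\setminus\Omega_H$ we have $g>1/H$ and $\jz<(H+H^2)^N$, so this set is relatively compact in $\Omega$.

Let us check the condition E. Given a sequence as there, let $p$, $q$ and $c_0$ be the limits in Lemma \ref{lem:adm}. If $c_0=0$, then $(p,q)$ is non-characteristic by \eqref{eq:ballnc}, and Proposition \ref{prop:limit} applies. Let $c_0>0$. The inequality $g\le1/H$ implies $H/\lambda_H\le1/H$, so it fails for large $\nu$. Hence $\langle z_\nu\rangle\ge\lambda_{H_\nu}(z_\nu)^N$, the point $p$ is in $E_\infty$, and a limit of the symbols is isomorphic to $\sigma_{(N,1)}(p,q)$. As $\re(pq)=c_0\ne0$, Proposition \ref{prop:iso} gives $(p,q)\notin\Char_{(N,1)}(\M)$. The limit is exact by Lemma \ref{lem:strict}.

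In degrees at most $d+1$, the restriction from $B$ to $B^\circ$ factors as
$$
\Gamma(B;\mathcal{C})\longrightarrow\bigcup_H\cH_H\longrightarrow\Gamma(B^\circ;\mathcal{C}').
$$
By Corollary \ref{cor:coh}, the image of $\HH^k(B;F)\to\HH^k(B^\circ;F)$ lies in the image of the finite dimensional space $\HH^k(\cH_{H_0})$. By \eqref{eq:ball}, the stalk has finite dimension.

So $F$ is $\mathbb{R}$-constructible. This property is preserved by $\RG_Z$ for locally closed subanalytic $Z$, and it implies finiteness of global cohomology on the compact manifold $S$ (\cite{KS}, Section 8.4). The other claims follow from \eqref{eq:B} and Lemma \ref{lem:convex}.
\end{proof}

\subsection{Extension of solutions to infinity}

Let $j:E\to\DE$ be the inclusion.

\begin{teo}\label{thm:compare}
Let $\M$ be holonomic, and let $O\subset E_\infty$ be open. Assume
\begin{equation}\label{eq:noslope}
\re(pq)\le0\quad\text{for all }(p,q)\in\Ch(\M)\text{ with }p\in O.
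\end{equation}
Then $\Sol(\M)\to\mathbf{R}j_*j^{-1}\Sol(\M)$ is an isomorphism at the points of $O$. Consequently, for each open $U\subset\DM$ with $U\cap M_\infty\subset O$ and each $k$, restriction gives
$$
\Ext^k_\W(\M,\Be(U))\xrightarrow{\ \sim\ }\Ext^k_\W(\M,\mathscr{B}(U\cap M)).
$$
\end{teo}
\begin{proof}
Let $p_0\in O$, and take $\epsilon$ so small that also $B\cap E_\infty\subset O$. For $p\in B\cap E_\infty$, every covector \eqref{eq:q} is non-characteristic. This follows from \eqref{eq:noslope} if $c_0>0$, and from \eqref{eq:ballnc} if $c_0=0$. By compactness, the same is true on $B\cap\{\rho\le\rho_0\}$ for small $\rho_0>0$.

The function $f=\rho_0-\rho$ has $\nabla f=\rho_0\nabla1$. So Theorem \ref{thm:vanish} applies to $\varphi=1$, $f$ and $g$. It gives
$$
\RG(B;F)\xrightarrow{\ \sim\ }\RG(B\cap\{\rho\ge\rho_0\};F)
$$
for all small $\rho_0$. By S5, $\RG(B;F)\simeq\RG(B\cap E;F)$. Letting $\epsilon\to0$, we get the first claim. For the second, apply $\RG_{\DM}$, which commutes with $\mathbf{R}j_*j^{-1}$, and use \eqref{eq:B}.
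\end{proof}

\begin{oss}
The condition \eqref{eq:noslope} holds with $O=E_\infty$ exactly when $z\zeta=0$ on every $\Char_{(a,b)}(\M)$, since the action $(t^az,t^b\zeta)$ rotates any non-zero value of $z\zeta$ to a positive one. This condition is invariant under the Fourier--Laplace transform of $\M$. For an ordinary differential operator $\sum_{i\le m}a_i(z)\partial^i$ of order $m$, it says that $\deg a_i\le\deg a_m$ for all $i$, which is the classical setting of Laplace's method.
\end{oss}

\section{Application to hyperbolic systems}

In this section $\M$ is again arbitrary. Let $K$ be a regular convex set with $K_\infty\ne\emptyset$, and assume that the open convex cone
$$
\Gamma=\{\xi\in M^*;\ x\xi>0\text{ for all }x\in K_\infty\}
$$
is non-empty. Note that $0\notin\Gamma$. The set $\Npc(K)$ of \cite{HU3} consists of the unit vectors of the tube $\Gamma+\sqrt{-1}M^*$. Put $h_K(\xi)=\inf_{x\in K\cap M}x\xi$.

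\subsection{Polynomial coefficients}

\begin{teo}\label{thm:hyp}
Assume that $K$ has an open neighborhood $O$ in $\DE$ with the following properties.
\begin{enumerate}
\item[H1.] $\Ch(\M)$ does not meet $(O\cap E_\infty)\times\Npc(K)$.
\item[H2.] Each $\xi\in\Gamma$ is hyperbolic for $\M$ at each point of $O\cap M$.
\end{enumerate}
Then
$$
\Ext^k_\W(\M,\Gamma_K(\DM;\Be))=0\qquad(k=0,1,2,\dots).
$$
\end{teo}
\begin{proof}
Put $F=\Sol(\M)$. By Lemma \ref{lem:convex}, we must show $\RG_K(\DE;F)=0$. In view of the distinguished triangle
$$
\RG_{K_\infty}(\DE;F)\to\RG_K(\DE;F)\to\RG_{K\cap M}(E;F)\xrightarrow{+1},
$$
we treat the two outer terms separately. Fix a dense sequence $\xi_1,\xi_2,\dots$ in $\Gamma$.

We first consider $K_\infty$. Put $\varphi=\re(w\xi_1)$, and let $O'\subset O\cap\{\varphi>0\}$ be any open neighborhood of $K_\infty$. The closed hemispheres $\{p\in E_\infty;\ \re(p\zeta)\ge0\}$, for $\zeta$ in the tube, have intersection $K_\infty$. So finitely many of them, given by $\zeta_1,\dots,\zeta_m$, have an intersection $Y$ contained in $O'$.

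Put $f_i=\re(w\zeta_i)-t\rho$, and use no function $g_j$. As $t\to\infty$, the set $Z^\sharp$ decreases to $Y$. The admissible covectors lie in the convex hull $Q$ of $\xi_1,\zeta_1,\dots,\zeta_m$, which is a compact subset of the tube. By H1, all pairs in $Y\times Q$ are non-characteristic. Hence, for large $t$, we have $Z^\sharp\subset O'$, and all pairs in $Z^\sharp\times Q$ are non-characteristic. Theorem \ref{thm:vanish} gives $\RG_c(Z;F)=0$ for the open set $Z=\{f_i>0\}$, which contains $K_\infty$.

Thus $K_\infty$ has a fundamental system of open neighborhoods $Z$ with $\RG(\DE;F)\simeq\RG(\DE\setminus Z;F)$. By S5, $\RG_{K_\infty}(\DE;F)=0$.

We next consider $K\cap M$, following the classical argument. Put $F_M=\RHom_\W(\M,\mathscr{B})$ and
$$
K_m=\{x\in M;\ x\xi_i\ge h_K(\xi_i)\ (i=1,\dots,m)\}.
$$
The closures of the $K_m$ in $\DM$ decrease to $K$. For large $m$, therefore, $K_m\subset O$, and the function $x\xi_1$ is proper and bounded below on $K_m$. The microsupport of $\mathbb{C}_{K_m}$ lies in $K_m\times(\Gamma\cup\{0\})$. By H2 and S6, $\MS(F_M)$ does not meet $K_m\times\Gamma$. Since $\xi_1+(\Gamma\cup\{0\})\subset\Gamma$, S2 shows that $\xi_1$ never lies in $\MS(\RG_{K_m}F_M)$. By S3, $\RG_{K_m}(M;F_M)=0$. Applying S5 to the open sets $M\setminus K_m$, we get $\RG_{K\cap M}(M;F_M)=0$. This is the third term of the triangle up to a shift, and the proof is complete.
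\end{proof}

\begin{es}
Let $K$ be the closure of $\{x_1\ge(x_2^2+\dots+x_n^2)^{1/2}\}$, and let
$$
P=(1+x_1^2+\dots+x_n^2)(\partial_1^2-\partial_2^2-\dots-\partial_n^2)+P',
$$
where $P'$ has order at most $1$ and coefficients of degree at most $2$. For all $a,b\ge1$, the variety $\Char_{(a,b)}(\W/\W P)$ is defined by $(\sum z_j^2)(\zeta_1^2-\zeta_2^2-\dots-\zeta_n^2)=0$. Hence H1 and H2 hold, and $P$ is bijective on $\Gamma_K(\DM;\Be)$.
\end{es}

\subsection{Constant coefficients}

Let $\mathfrak{D}=\mathbb{C}[\partial]$, and let $\mathfrak{N}$ be a finitely generated $\mathfrak{D}$-module. Denote by $\Char_{E^*_\infty}(\mathfrak{N})$ the set of unit vectors in the support of $\gr\mathfrak{N}$. It is the set of limit directions at infinity of the support of $\mathfrak{N}$ in $E^*$. For a cyclic module it is the set used in Section 9 of \cite{HU3}.

\begin{cor}\label{cor:const}
The following conditions are equivalent.
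\begin{enumerate}
\item $\Npc(K)\cap\Char_{E^*_\infty}(\mathfrak{N})=\emptyset$.
\item $\Ext^k_{\mathfrak{D}}(\mathfrak{N},\Gamma_K(\DM;\Be))=0$ for every $k$.
\end{enumerate}
\end{cor}
\begin{proof}
The module $\M=\W\otimes_{\mathfrak{D}}\mathfrak{N}$ has the same extension groups as $\mathfrak{N}$, and $\Ch(\M)=\DE\times\Char_{E^*_\infty}(\mathfrak{N})$. So the condition 1 implies H1 and H2 with $O=\DE$, and Theorem \ref{thm:hyp} gives the condition 2.

Conversely, suppose that $q\in\Npc(K)$ is a limit direction of an irreducible component $Y$ of the support of $\mathfrak{N}$. Let $\mathfrak{p}$ be the prime ideal of $Y$ and $\mathbf{k}$ its residue field. By Section 8 of \cite{HU3}, the Laplace transformation identifies $A=\Gamma_K(\DM;\Be)$ with the space of germs of holomorphic functions along $\Npc(K)$ of infra-$h_K$-exponential type, and $\partial_j$ with multiplication by $\zeta_j$.

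This space contains $\exp(-x\zeta)$ for $x\in K\cap M$. If $P(\zeta)\exp(-x\zeta)\in\mathfrak{p}A$ for a polynomial $P$, then $P$ vanishes on a non-empty open subset of $Y$, so $P\in\mathfrak{p}$. Hence $A\otimes_{\mathfrak{D}}\mathbf{k}\ne0$. Also $\Hom_{\mathfrak{D}}(\mathfrak{N},\mathbf{k})\ne0$. Since $\mathfrak{N}$ has a finite free resolution,
$$
\mathbf{R}\!\Hom_{\mathfrak{D}}(\mathfrak{N},A)\otimes^{\mathbf{L}}_{\mathfrak{D}}\mathbf{k}
\simeq\mathbf{R}\!\Hom_{\mathfrak{D}}(\mathfrak{N},\mathbf{k})\otimes_{\mathbf{k}}(A\otimes^{\mathbf{L}}_{\mathfrak{D}}\mathbf{k})\ne0.
$$
So the condition 2 fails.
\end{proof}

\begin{oss}
The assumption $K_\infty\ne\emptyset$ cannot be dropped. For compact $K\subset M$ and $\mathfrak{N}=\mathfrak{D}/(\partial_1,\dots,\partial_n)$, the set $\Char_{E^*_\infty}(\mathfrak{N})$ is empty, but integration over $M$ is a non-zero functional on $\Ext^n_{\mathfrak{D}}(\mathfrak{N},\Gamma_K(\DM;\Be))$.
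\end{oss}

\end{document}
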